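\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Pure infiniteness of crossed products by endomorphisms]{Pure infiniteness of crossed products by arbitrary endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

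\begin{abstract}
Let $\alpha$ be any endomorphism of a $C^*$-algebra $A$ and let $J$ be an ideal in $(\ker\alpha)^\bot$. We prove that the relative crossed product $C^*(A,\alpha;J)$ is purely infinite whenever $A$ is strongly purely infinite. No freeness, ideal property or separability is assumed. By a recent theorem identifying the two notions of infiniteness, it follows that pure infiniteness passes to all such crossed products, to relative Cuntz-Pimsner algebras, and to crossed products by finite and, more generally, elementary amenable groups. We also characterize pure infiniteness of $C^*(A,\alpha;J)$ in terms of its core.

By a different method, we show that every action of a countable amenable group on a separable $\OO_\infty$-stable $C^*$-algebra is equivariantly $\OO_\infty$-stable. In particular, $C^*(A,\alpha;J)$ is $\OO_\infty$-stable whenever $A$ is separable and $\OO_\infty$-stable.
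\end{abstract}
\maketitle

\section*{Introduction.}

Crossed products by endomorphisms are a standard source of examples for the classification of infinite $C^*$-algebras. In the non-simple case, classification requires one of the regularity properties studied by Kirchberg and R{\o}rdam \cite{kr}, \cite{kr2}: pure infiniteness, strong pure infiniteness, or absorption of the Cuntz algebra $\OO_\infty$. One would therefore like to know when these properties pass from a $C^*$-algebra $A$ to the relative crossed product $C^*(A,\alpha;J)$ determined by an endomorphism $\alpha:A\to A$ and an ideal $J\subseteq(\ker\alpha)^\bot$.

Kwa\'sniewski \cite[Theorem 4.12]{kwa} proved that pure infiniteness does pass under two hypotheses. Firstly, $A$ is a $C_0(X)$-algebra and $\alpha$ covers a partial map of $X$ without periodic points. Secondly, either $A$ has the ideal property or the crossed product has finitely many gauge-invariant ideals. He also suggested looking for a similar result on strong pure infiniteness. Criteria for the latter property were found by Kirchberg and Sierakowski \cite{ks1}, \cite{ks2}, who showed in particular that for separable algebras it is preserved by exact, residually properly outer group actions. Kwa\'sniewski and Meyer \cite{km} extended their criteria to residually aperiodic actions by Hilbert bimodules, see also \cite{KS}.

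The freeness conditions in these results force every ideal of the crossed product to be gauge-invariant. They may fail because of a single periodic orbit, see Example \ref{example}. Much less has been known without them. Pasnicu and Phillips \cite{pp1} left open whether pure infiniteness is preserved even by actions of finite groups. They settled special cases, including algebras with finite primitive ideal space and, in \cite{pp2}, actions of $\Z/2\Z$ on algebras with the ideal property.

We show that both hypotheses can be removed. A recent preprint of OpenAI \cite{oai} proves that purely infinite $C^*$-algebras are strongly purely infinite. Our arguments do not depend on this, but it allows the conclusions to be put in their final form. We mark the statements that use it with $(\dagger)$. The main results are as follows.

$\bullet$ \emph{Permanence}. For every $A$, $\alpha$ and $J$ we have (Theorem \ref{main})
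\begin{align*}
A \text{ is strongly purely infinite}&\ \Longrightarrow\ C^*(A,\alpha;J)\text{ is purely infinite},\\
(\dagger)\qquad A \text{ is purely infinite}&\ \Longrightarrow\ C^*(A,\alpha;J)\text{ is strongly purely infinite},\\
A \text{ is separable and $\OO_\infty$-stable}&\ \Longrightarrow\ C^*(A,\alpha;J)\text{ is $\OO_\infty$-stable}.
\end{align*}
The last two implications extend to relative Cuntz-Pimsner algebras (Corollary \ref{pimsner}).

$\bullet$ \emph{Necessary and sufficient conditions}. For any $A$, the crossed product is purely infinite if and only if its core has the matrix diagonalization property in it $(\dagger)$. If the core has the ideal property, or if there are finitely many gauge-invariant ideals, it suffices that positive elements of the core be properly infinite in the crossed product (Theorem \ref{criteria}). For crossed products by endomorphisms, these are the criteria of \cite{km} and \cite[Proposition 2.46]{kwa} with the freeness assumptions deleted.

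$\bullet$ \emph{Group actions}. Pure infiniteness passes to crossed products by arbitrary actions of elementary amenable groups $(\dagger)$, see Corollary \ref{elementary}. This answers the question of Pasnicu and Phillips on finite groups. Moreover, every action of a countable amenable group on a separable $\OO_\infty$-stable $C^*$-algebra absorbs the trivial action on $\OO_\infty$ (Theorem \ref{absorption}). Szab\'o \cite{szabo2} proved this for Kirchberg algebras; we need neither simplicity nor nuclearity.

The proof of the first implication has two steps. We show that a positive element dominates everything in the largest gauge-invariant ideal contained in the ideal it generates. We then reach the remaining ideals by a maximality argument, working near a point of the primitive ideal space at which all norm functions are continuous.

Section \ref{prelim} lists the known facts we use. Section \ref{graded} contains the pure infiniteness criteria, formulated for graded algebras. Section \ref{equivariant} deals with $\OO_\infty$-stability and is independent of section \ref{graded}. Both are applied to endomorphisms in section \ref{crossed}, and to $C^*$-correspondences in Appendix \ref{appendix}.

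\subsection{Notation and conventions}
Groups denoted by $G$ are discrete, with unit $e$, and $0\in\N$. Ideals are closed and two-sided. For a $C^*$-algebra $B$ we write $B^+$ for its positive cone and $\widetilde B$ for its unitization. The annihilator of an ideal $I$ is $I^\bot$. If $S$ is a subset of $B$ or a matrix over $B$, then $\gen S$ is the ideal of $B$ generated by $S$, or by its entries. For positive matrices $a,d$ over $B$ we write $a\precsim d$ if $a$ is a limit of matrices $y^*dy$, with $y$ rectangular over $B$. We write $a\sim d$ if $a\precsim d\precsim a$. We call $a$ \emph{properly infinite} if $a\oplus a\precsim a$; this includes $a=0$.

\section{Preliminaries on pure infiniteness and gradings}\label{prelim}

Here we fix the terminology and state the general results on which the later sections rely.

\subsection{Cuntz comparison}
The following facts on positive matrices are standard, see \cite[Sections 2 and 3]{kr} and \cite[Lemma 2.2]{kr2}.
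\begin{itemize}
\item[(C1)] If $\|a-b\|<\ep$, then $(a-\ep)_+=y^*by$ for some $y$.
\item[(C2)] $a\precsim d$ if and only if $(a-\ep)_+\precsim d$ for all $\ep>0$. In this case each $(a-\ep)_+$ has the form $y^*dy$, and $(a-\ep)_+\precsim(d-\delta)_+$ for some $\delta>0$.
\item[(C3)] $(x^*x-\ep)_+\sim(xx^*-\ep)_+$ for $\ep\geq0$. We have $a+b\precsim a\oplus b$, with equivalence if $ab=0$. If $a$ lies in the hereditary subalgebra generated by $d$, then $a\precsim d$.
\item[(C4)] Let $S$ be a set of positive matrices. Every positive matrix over the ideal generated by their entries is a limit of finite sums $\sum_k y_k^*d_ky_k$ with $d_k\in S$. Thus a properly infinite $d$ dominates every positive matrix over $\gen d$.
\item[(C5)] Let $q:B\to B/R$ be a quotient map and $\ep>0$. If $q(a)\precsim q(d)$, then $(a-\ep)_+\precsim d\oplus r$ for a positive matrix $r$ over $R$.
\end{itemize}
For (C5), write $(q(a)-\ep)_+=q(y^*dy)$ and take $r=|(a-\ep)_+-y^*dy|$.

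\subsection{Notions of infiniteness}
A $C^*$-algebra is \emph{purely infinite} if all its positive elements are properly infinite, cf. \cite[Theorem 4.16]{kr}.

\begin{defn}[cf. \cite{ks1}]\label{diagonalization}
A $C^*$-subalgebra $A\subseteq B$ has the \emph{diagonalization property} in $B$ if for every $n$, every $[x_{ij}]\in M_n(B)^+$ with all $x_{ii}\in A$, and every $\ep>0$, there are $s_1,\dots,s_n\in B$ with
$$
\|s_i^*x_{ij}s_j-\delta_{ij}x_{ii}\|<\ep,\qquad i,j=1,\dots,n.
$$
If this holds for $A=B$, then $B$ is \emph{strongly purely infinite} \cite[Definition 5.1, Lemma 5.7]{kr2}.
\end{defn}

We call $B$ \emph{$\OO_\infty$-stable} if $B\cong B\otimes\OO_\infty$.

\begin{prop}[{\cite[Section 4]{kr}, \cite[Sections 5 and 8]{kr2}, \cite[Sections 3 and 4]{tw}}]\label{permanence}
Pure infiniteness, strong pure infiniteness and, among separable algebras, $\OO_\infty$-stability pass to hereditary subalgebras, quotients, finite direct sums, direct limits and stably isomorphic algebras. The first and the third property pass to extensions. The third property implies the second, and the second implies the first. Separable nuclear strongly purely infinite algebras are $\OO_\infty$-stable.
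\end{prop}

The next theorem enters only the statements marked with $(\dagger)$.

\begin{thm}[\cite{oai}]\label{openai}
Every purely infinite $C^*$-algebra is strongly purely infinite.
\end{thm}

\subsection{Graded algebras}
Let $G$ be amenable. A $C^*$-algebra $B$ is \emph{$G$-graded} if it has closed subspaces $B_g$, $g\in G$, with dense sum, such that $B_gB_h\subseteq B_{gh}$ and $B_g^*=B_{g^{-1}}$, and a conditional expectation $E:B\to B_e$ vanishing on $B_g$ for $g\neq e$. Elements of the spaces $B_g$ are called \emph{homogeneous}. By \cite{exel}, $B$ is both the full and the reduced $C^*$-algebra of the Fell bundle $\{B_g\}_{g\in G}$. For a subgroup $H$, the closure $B_H$ of $\sum_{g\in H}B_g$ is $H$-graded. If $H$ is normal, then $B$ is $G/H$-graded with unit fiber $B_H$. For abelian $G$, the $B_g$ are the spectral subspaces of a continuous action $\gamma$ of the compact group $\widehat G$. Every $\gamma$-invariant ideal is the closed span of its homogeneous elements, so it is generated by its intersection with $B_e$.

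\section{Pure infiniteness criteria for graded $C^*$-algebras}\label{graded}

We first give two conditions on an inclusion $A\subseteq B$ that make $B$ purely infinite. We then verify them for the unit fiber of a grading by an abelian or finite group.

\subsection{A criterion for inclusions}
For an ideal $L$ and a positive matrix $d$ we write $L\precsim d$ if $c\precsim d$ for every positive matrix $c$ over $L$. The following lemma is in the spirit of the extension theorem \cite[Theorem 4.19]{kr}.

\begin{lem}\label{local}
Suppose that for every quotient $Q$ of $B$ and every non-zero $b\in Q^+$ there is a non-zero ideal $L$ in $Q$ such that $L\precsim d$ for all $d\in Q^+$ with $\gen d=\gen b$. Then $B$ is purely infinite.
\end{lem}

\begin{proof}
Fix $b\in B^+$. Call an ideal $R$ of $B$ \emph{small} if $R\precsim d$ for all $d\in B^+$ with $\gen d=\gen b$. The closure of the union of a chain of small ideals is small, so there is a maximal small ideal $R$. If $b\in R$, then $b\oplus b\precsim b$. Assume that $b\notin R$. Let $q:B\to B/R$ be the quotient map and let $L$ be the ideal that the hypothesis gives for $q(b)$. We reach a contradiction by showing that $q^{-1}(L)$ is small.

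Let $c$ be a positive matrix over $q^{-1}(L)$, let $d\in B^+$ satisfy $\gen d=\gen b$, and let $\ep>0$. Put $D:=\overline{dBd}$. Since $q(c)\oplus q(c)\precsim q(d)$, by (C2) there are rows $y_1,y_2$ with entries in $q(\overline{dB})$ such that $y_i^*y_j=\delta_{ij}(q(c)-\ep)_+$. The element $y_2y_1^*\in q(D)$ has square zero and modulus $y_1y_1^*$. Square-zero elements lift along surjections \cite{ap}, so $y_2y_1^*=q(x)$ for some $x\in D$ with $x^2=0$. Put
$$
d_0:=(|x|-\ep)_+,\qquad f:=(1-|x|/\ep)_+\in\widetilde B,\qquad d_1:=fdf.
$$
Then $d_0,d_1\in D$ are orthogonal and $q(d_0)\sim(q(c)-2\ep)_+$.

We claim that $\gen{d_1}=\gen d$. Note that $fx=x$, because $|x|x=0$. Modulo $\gen{d_1}$ we have $fd=0$, hence $x=fx=0$, hence $f=1$, and so $d=0$. This proves the claim. In particular, $R\precsim d_1$. By (C5) there is a positive matrix $r$ over $R$ such that
$$
(c-3\ep)_+\precsim d_0\oplus r\precsim d_0\oplus d_1\precsim d.
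$$
As $\ep$ is arbitrary, $c\precsim d$.
\end{proof}

\begin{defn}
A $C^*$-subalgebra $A\subseteq B$ has \emph{ideal comparison} in $B$ if $a\otimes1_n\precsim d$ for every positive matrix $d$ over $B$, every $a\in A^+\cap\gen d$ and every $n\geq1$. By (C4), this is equivalent to $\gen{A\cap\gen d}\precsim d$ for all $d$.
\end{defn}

\begin{prop}\label{inclusion}
Let $B$ be separable and let $A\subseteq B$ have ideal comparison in $B$. Suppose that $K\cap A\neq P\cap A$ whenever $P$ is a primitive ideal of $B$ and $K\supsetneq P$ is an ideal. Then $B$ is purely infinite.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{local}. Let $q:B\to Q$ be a quotient map, let $0\neq b\in Q^+$ and put $K:=\gen b$. The functions $P\mapsto\|x+P\|$, $x\in Q$, are lower semicontinuous on the Baire space $\Prim(Q)$. As $Q$ is separable, their common points of continuity are dense, cf. \cite[3.9.4]{dixmier}. Choose such a point $P$ with $b\notin P$.

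Applying the assumption to $q^{-1}(P)\subsetneq q^{-1}(K+P)$, we find $a\in A^+$ and $r\in P$ with $\|q(a)+P\|=1$ and $q(a)-r\in K$. We have $\|r+P'\|\leq1/2$ for all $P'$ in an open neighbourhood $U$ of $P$. Let $O$ be the ideal of $Q$ corresponding to $U$. Then $O^\bot=\bigcap_{P'\in U}P'$, so $\|r+O^\bot\|\leq1/2$. Thus $a':=(a-1/2)_+$ satisfies
$$
q(a')\in K+O^\bot,\qquad q(a')\notin P.
$$
Since $P$ is prime and $O\nsubseteq P$, the ideal $L:=\gen{q(a')}\cap O$ is non-zero.

Let $d\in Q^+$ generate $K$. Take a positive lift $d'\in B$ of $d$ and a strictly positive element $h$ of $q^{-1}(O^\bot)$. Then $a'\in\gen{d'\oplus h}$, and ideal comparison gives $\gen{a'}\precsim d'\oplus h$. Hence every positive matrix $c$ over $L$ is a limit of matrices $y^*dy+z^*q(h)z$. Multiplication by $c^{1/2}$ on both sides kills the second summand, because $q(h)O=0$. Therefore $c\sim c^2\precsim d$.
\end{proof}

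\subsection{Primitive ideals}
The second assumption of Proposition \ref{inclusion} holds automatically for the gradings we consider. For finite groups it is a $C^*$-version of the incomparability theorem of Cohen and Montgomery \cite{cm}, for which we give a direct proof.

\begin{lem}\label{primitive}
Let $B$ be $G$-graded, where $G$ is abelian or finite. If $P$ is a primitive ideal of $B$ and $K\supseteq P$ is an ideal with $K\cap B_e=P\cap B_e$, then $K=P$.
\end{lem}

\begin{proof}
Let $G$ be abelian. The ideal $K_0:=\bigcap_{z\in\widehat G}\gamma_z(K)$ is invariant, so it is generated by $K_0\cap B_e$ and is contained in $P$. Suppose that $\gamma_z(K)\nsubseteq P$ for every $z$. For each $z$ choose $k_z\in K^+$ such that $x_z:=(\gamma_z(k_z)-1)_+\notin P$. By (C1), $x_z\in\gamma_w(K)$ for all $w$ near $z$. By compactness, $\gen{x_{z_1}}\cap\dots\cap\gen{x_{z_n}}\subseteq K_0\subseteq P$ for some $z_1,\dots,z_n$. This is impossible since $P$ is prime. Thus $\gamma_z(K)\subseteq P\subseteq K$ for some $z$, and so $\gamma_{z^n}(K)\subseteq P$ for all $n\geq1$. The unit of the compact group $\widehat G$ lies in the closure of $\{z^n:n\geq1\}$. Hence $K\subseteq P$.

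Let $G$ be finite and assume that $K\neq P$. The grading descends to $B/\gen{P\cap B_e}$, so we may assume that $K\cap B_e=\{0\}$. Since $P$ is prime, $K^\bot\subseteq P\subseteq K$. Thus $K^\bot=\{0\}$ and $B\subseteq M(K)$. For $x=\sum_gx_g$ with $x_g\in B_g$ we have $x^*x\leq|G|\sum_gx_g^*x_g$. Hence $y\leq|G|E(y)$ for all $y\in B^+$.

Consider the approximate unit $\Lambda:=\{v\in K^+:\|v\|<1\}$ of $K$ and put $t:=\sup_{v\in\Lambda}\|E(v)\|>0$. Let $0<\ep<\min\{t,1/|G|\}$ and choose $w\in\Lambda$ with $\|E(w)\|>t-\ep$. Functional calculus gives $a\in B_e^+$ of norm one with $aE(w)a\geq(t-\ep)a^2$. For $v\geq w$ in $\Lambda$ we get
$$
0\leq a(v-w)a\leq|G|\,a\big(E(v)-E(w)\big)a\leq|G|\ep.
$$
Letting $v\to1$ strictly, we obtain $\|a^2-awa\|<1$. This is absurd, as $awa\in K$ and the quotient map $B\to B/K$ is isometric on $B_e$.
\end{proof}

\subsection{Supporting elements in the unit fiber}
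Freeness is normally used to compress a positive element $d$ into the unit fiber. Without freeness such a compression need not exist. It does exist near every pure state of $B_e\cap\gen d$.

\begin{lem}\label{support}
Let $B$ be $G$-graded, where $G$ is abelian or finite, and let all elements of $B_e^+$ be properly infinite in $B$. For every positive matrix $d$ over $B$, the set
$$
\mathcal S(d):=\{c\in B_e^+:c\precsim d\}
$$
generates $I:=B_e\cap\gen d$ as an ideal of $B_e$.
\end{lem}

\begin{proof}
Clearly $\mathcal S(d)\subseteq I$. Let $\rho$ be a pure state of $B_e$ with $\rho(I)\neq\{0\}$. It suffices to find $c\in\mathcal S(d)$ with $\rho(c)>0$. Choose positive contractions $a,f\in I$ with $fa=a$ and $\rho(a)>0$. By (C4) there are columns $y_1,\dots,y_m$ over $B$ such that
\begin{equation}\label{sum}
\Big\|\sum_{k=1}^my_k^*dy_k-f\Big\|<1/4.
\end{equation}

Let $p\in B_e^{**}\subseteq B^{**}$ be the support of $\rho$, so that $pB_e^{**}p=\C p$. Let $M_g$ be the weak$^*$ closure of $B_g$ in $B^{**}$. With the operator norm, $M_gp$ is a Hilbert space whose inner product is given by $\xi^*\eta\in\C p$. A vector orthogonal to $B_gp$ is orthogonal to $M_gp$, so $B_gp$ is norm dense in $M_gp$. For $w\in pM_gp$ we have $w^*w=ww^*=\|w\|^2p$. Hence $pM_gp$ is either zero or spanned by a unitary of $pB^{**}p$. The closed span $C$ of the spaces $pM_gp$ is a $C^*$-algebra. The normal extension of $\rho\circ E$ vanishes on $M_g$ for $g\neq e$, and therefore restricts to a tracial state of $C$.

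\emph{Step 1.} Let $s\in B_e^{**}$ be the support projection of $a$ and put
$$
\mathcal V:=\Big\{v\in\bigcup_{g\in G}M_g:\ v^*v=p,\ sv=v\Big\}.
$$
This set contains a multiple of $ap$. We claim that it contains an infinite sequence with $v_i^*v_j=0$ for $i\neq j$. Otherwise there is a maximal finite family $v_1,\dots,v_N$ of this kind. Put $r:=\sum_iv_iv_i^*\in B_e^{**}$. For $x\in aB_ga$, the element $(1-r)xv_j$ is a multiple of an element of $\mathcal V$ and is orthogonal to all $v_i$. So it is zero. It follows that $x\mapsto[v_i^*xv_j]$ is a homomorphism from $\overline{aBa}$ to $M_N(C)$. Since $v_1^*av_1$ is a non-zero multiple of $p$, we get a bounded trace $\tau$ on $\overline{aBa}$ with $\tau(a)>0$. On the other hand, $a$ is properly infinite, so by (C2) we have $n\,\tau((a-\ep)_+)\leq\|\tau\|$ for all $n$ and $\ep>0$. This contradiction proves the claim.

\emph{Step 2.} Fix such a sequence, with $v_n\in M_{g_n}$. For every $x\in B$:
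\begin{itemize}
\item[(a)] $\lim_{l\to\infty}\|v_n^*xv_l\|=0$ for each $n$;
\item[(b)] the set $\{v_n^*xv_n:n\geq1\}$ is relatively compact in norm.
\end{itemize}
It is enough to check this for $x\in B_g$. Then $\|v_n^*xv_l\|^2p=v_n^*xv_lv_l^*x^*v_n$, so $\sum_l\|v_n^*xv_l\|^2\leq\|x\|^2$, which gives (a). Moreover, $v_n^*xv_n\in pM_{g_n^{-1}gg_n}p$ and $g$ has finitely many conjugates. Thus the set in (b) is a bounded subset of a finite-dimensional space.

By (b) we may pass to a subsequence such that $v_n^*y_k^*dy_kv_n$ converges to some $h_k$, for each $k$. Since $fv_n=v_n$, \eqref{sum} gives $\|\sum_kh_k-p\|<1/4$. Using (a), choose successively large indices $n_1<\dots<n_m$ so that $w:=\sum_ky_kv_{n_k}$ satisfies $\|w^*dw-p\|<1/4$. Approximating each $v_{n_k}$ by an element of $Bp$, we find a column $y$ over $B$ such that $x:=y^*dy$ satisfies $pxp\geq\frac34p$.

\emph{Step 3.} Consider the convex set $\Lambda:=\{h\in B_e^+:\|h\|=\rho(h)=1\}$. By excision \cite[Proposition 2.2]{aap}, there is a net in $\Lambda$ with $\|h_\lambda bh_\lambda-\rho(b)h_\lambda^2\|\to0$ for all $b\in B_e$. Hence a state $\omega$ of $\widetilde B$ which equals $1$ on $\Lambda$ extends $\rho$. Such a state satisfies $\omega(p)=1$, and so $\omega(x)\geq3/4$. Thus the compact set $\Omega$ of states of $\widetilde B$ with $\omega(x)\leq1/2$ is covered by the open sets $\{\omega:\omega(h)<1\}$, $h\in\Lambda$. Averaging over a finite subcover, we get $h\in\Lambda$ and $\delta\in(0,1)$ with $\omega(h)<1-\delta$ for all $\omega\in\Omega$.

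Put $c:=(h-1+\delta)_+$, so that $\rho(c)=\delta$. If $\omega$ is a state with $\omega(c)>0$, then the state $\omega(c^{1/2}\,\cdot\,c^{1/2})/\omega(c)$ is at least $1-\delta$ at $h$, and so it is not in $\Omega$. This shows that $c\leq2c^{1/2}xc^{1/2}$. Hence $c\precsim d$.
\end{proof}

\subsection{General results}

\begin{thm}\label{graded criterion}
Let $B$ be $G$-graded, where $G$ is abelian or finite. Each of the following conditions implies that $B$ is purely infinite:
\begin{itemize}
\item[(i)] $B_e$ has the diagonalization property in $B$;
\item[(ii)] all elements of $B_e^+$ are properly infinite in $B$, and either $B_e$ has the ideal property (its ideals are generated by projections) or only finitely many ideals of $B$ are generated by subsets of $B_e$.
\end{itemize}
\end{thm}

\begin{proof}
We first show that $B_e$ has ideal comparison in $B$. Fix a positive matrix $d$ and put $I:=B_e\cap\gen d$.

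Assume (i). Diagonalizing $\left(\begin{smallmatrix}a&a\\a&a\end{smallmatrix}\right)$, we see that every $a\in B_e^+$ is properly infinite in $B$. Let $a\in I^+$ and $n\geq1$. By Lemma \ref{support}, (C4) and (C2), $a$ is a limit of sums $a'=\sum_{k=1}^mr_k^*c_kr_k$ with $c_k=y_k^*dy_k\in B_e$. Consider the positive matrix indexed by the pairs $(i,k)$, $1\leq i\leq n$, $1\leq k\leq m$, whose entry in row $(i,k)$ and column $(j,l)$ is $y_k^*dy_l$. Its diagonal lies in $B_e$. Take elements $s_{i,k}$ as in Definition \ref{diagonalization} and put $z_i:=\sum_ky_ks_{i,k}r_k$. Then $[z_i^*dz_j]$ is as close to $a'\otimes1_n$ as we wish. Hence $a\otimes1_n\precsim d$.

Assume (ii). Let $\mathcal S_0$ consist of those $c\in\mathcal S(d)$ for which $c\in\gen{(c-2\ep)_+}$ for some $\ep>0$. Under the finiteness assumption, $\mathcal S_0=\mathcal S(d)$. In any case, by (C4), $\mathcal S_0$ contains all projections of $B_e\cap\gen c$ for $c\in\mathcal S(d)$. So under either assumption Lemma \ref{support} gives $\gen{\mathcal S_0}=\gen I$. Let $c\in\mathcal S_0$, with $\ep$ as above. Write $(c-\ep)_+=y^*dy$ and put $k:=d^{1/2}yy^*d^{1/2}$ and $f:=(1-k/\ep)_+$. The element $(k-\ep)_+\sim(c-2\ep)_+$ is properly infinite, generates $\gen c$ and is orthogonal to $fdf$. Since $d\leq2fdf+2(1-f)d(1-f)$, we get
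$$
d\oplus c\precsim fdf\oplus k\oplus c\precsim fdf\oplus(k-\ep)_+\precsim d.
$$
By induction, $d$ dominates every finite direct sum of elements of $\mathcal S_0$. Thus $\gen I\precsim d$.

If $B$ is separable, the assertion now follows from Lemma \ref{primitive} and Proposition \ref{inclusion}. In general, fix $b\in B^+$. Construct an increasing sequence of $C^*$-subalgebras $B^{(k)}\ni b$, each generated by countably many homogeneous elements, and an increasing sequence of countable sets $S_k$ of positive matrices over $B^{(k)}$, such that:
\begin{itemize}
\item $S_k$ is dense in each $M_n(B^{(k)})^+$ and is closed under $x\mapsto(x-\ep)_+$ for rational $\ep>0$;
\item if $x,y\in S_k$ and $x\precsim y$ in $B$, then $x\precsim y$ in $B^{(k+1)}$.
\end{itemize}
The closure $B'$ of $\bigcup_kB^{(k)}$ is separable and $G$-graded. Let $x,y$ be positive matrices over $B'$ with $x\precsim y$ in $B$. Given a rational $\ep>0$, take a rational $\delta>0$ with $(x-\ep)_+\precsim(y-2\delta)_+$ in $B$. Take $x',y'$ in some $S_k$ with $\|x-x'\|<\ep$ and $\|y-y'\|<\delta$. By (C1), $(x'-2\ep)_+\precsim(y'-\delta)_+$ in $B$, hence in $B'$, and so $(x-3\ep)_+\precsim y$ in $B'$. Thus $x\precsim y$ in $B'$. It follows that $B'_e$ has ideal comparison in $B'$. By the separable case, $b$ is properly infinite.
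\end{proof}

To verify condition (i) we use the linking algebras
$$
L_g:=\begin{pmatrix}B_e&B_g\\B_{g^{-1}}&B_e\end{pmatrix}\subseteq M_2(B),\qquad g\in G.
$$
For crossed products by group actions $L_g\cong M_2(B_e)$. In that case the next lemma, and the idea of removing one homogeneous term at a time, are due to Kirchberg and Sierakowski \cite{ks2}.

\begin{lem}\label{linking}
Let $B$ be $G$-graded. If every $L_g$ is strongly purely infinite, then $B_e$ has the diagonalization property in $B$.
\end{lem}

\begin{proof}
Say that a closed right ideal $N$ of $B_e$ \emph{carries} $b\in B_e^+$ if $b=s^*s$ for some $s\in N$. Then it also carries every $(b-t)_+$, $t>0$. We claim the following. If $N_1,N_2$ carry $b_1,b_2$, if $x\in B_g$ and $t>0$, then there are closed right ideals $N_i'\subseteq N_i$ carrying $(b_i-t)_+$ such that $\|w_1^*xw_2\|\leq t$ for all contractions $w_i\in N_i'$.

We may assume that $\|x\|\leq1$. Let $b_i=s_i^*s_i$ with $s_i\in N_i$, and let $\kappa:=\min\{t,t^2\}/2$. The matrix in $M_2(L_g)$ with diagonal entries $b_1\otimes e_{11}$, $b_2\otimes e_{22}$ and off-diagonal entries $s_1^*xs_2\otimes e_{12}$ and its adjoint is positive. Let $z_1,z_2\in L_g$ diagonalize it up to $\kappa$, and put $r_i:=s_i(z_i)_{ii}\in N_i$. Then
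$$
\|r_i^*r_i-b_i\|<\kappa,\qquad\|r_1^*xr_2\|<\kappa.
$$
Let $N_i'$ be the closed right ideal generated by $(r_ir_i^*-t/2)_+$. Every $w\in N_i'$ equals $r_iw'$, where $w':=r_i^*\max\{r_ir_i^*,t/2\}^{-1}w$ has norm at most $(2/t)^{1/2}\|w\|$. This gives $\|w_1^*xw_2\|\leq2\kappa/t\leq t$. By polar decomposition, $N_i'$ carries $(r_i^*r_i-t/2)_+$. This element is at distance less than $t$ from $b_i$, so $N_i'$ carries $(b_i-t)_+$ by (C1). The claim is proved.

Now let $[x_{ij}]\in M_n(B)^+$ with $a_i:=x_{ii}\in B_e$, and let $\ep>0$. Put $f_i:=\max\{a_i,\ep\}^{-1/2}\in\widetilde B$ and $N_i:=\overline{(a_i-\ep)_+B_e}$. Then $N_i$ carries $(a_i-\ep)_+$, and $f_ia_if_is=s$ for $s\in N_i$. Approximate each $f_ix_{ij}f_j$, $i\neq j$, by a finite sum of homogeneous elements. Apply the claim to all these summands in turn, with $t$ small. Shrinking the right ideals preserves the estimates already obtained. We end with $s_i\in N_i$ such that $s_i^*s_i=(a_i-2\ep)_+$ and $\|s_i^*f_ix_{ij}f_js_j\|<\ep$ for $i\neq j$. The elements $f_is_i$ diagonalize $[x_{ij}]$ with error at most $2\ep$.
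\end{proof}

\begin{cor}[$\dagger$]\label{elementary}
Let $G$ be elementary amenable and let $B$ be $G$-graded. If $B_e$ is purely infinite, then $B$ is strongly purely infinite. In particular, this holds for $B=A\rtimes G$, for any action of $G$ on a purely infinite $C^*$-algebra $A$.
\end{cor}

\begin{proof}
For a Hilbert $B_e$-module $X$, the algebra $\K(X)$ is the direct limit of the algebras $\K(X')$, where $X'\subseteq X$ is countably generated. By Kasparov's stabilization theorem these are hereditary subalgebras of $B_e\otimes\K$. So $\K(X)$ is purely infinite. The algebra $L_g$ is the sum of the ideals generated by its two diagonal corners, and both ideals have the form $\K(X)$. Hence $L_g$ is strongly purely infinite, by Proposition \ref{permanence} and Theorem \ref{openai}.

For abelian or finite $G$, the assertion now follows from Lemma \ref{linking} and Theorems \ref{graded criterion} and \ref{openai}. The class of amenable groups for which it holds is closed under extensions: apply it first to $B_H$ and then to the $G/H$-grading. It is closed under directed unions by Proposition \ref{permanence}. By \cite{chou}, these two operations produce all elementary amenable groups from abelian and finite ones.
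\end{proof}

\section{Equivariant absorption of $\OO_\infty$}\label{equivariant}

Throughout this section, $G$ is a countable amenable group, $A\neq\{0\}$ is a separable $\OO_\infty$-stable $C^*$-algebra and $\sigma:G\to\Aut(A)$ is an action. As in \cite{szabo2}, we obtain invariant central isometries by averaging over F{\o}lner sets. The work lies in preparing isometries whose translates do not cancel in the average.

\subsection{Central sequences}
Put $A_\infty:=\ell^\infty(\N,A)/c_0(\N,A)$ and
$$
F:=(A_\infty\cap A')/\{x\in A_\infty:xA=Ax=\{0\}\}.
$$
This is a unital $C^*$-algebra \cite{kirchberg}, with an induced action still denoted by $\sigma$. It contains $\OO_\infty$ unitally, since $A$ is $\OO_\infty$-stable. By Szab\'o's McDuff-type theorem \cite[Section 3]{szabo1}, $\sigma$ is cocycle conjugate to $\sigma\otimes\id_{\OO_\infty}$ if and only if $\OO_\infty$ embeds unitally into the fixed point algebra $F^\sigma$. For this it suffices that $F^\sigma$ contain two isometries with orthogonal ranges.

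We use two standard properties of $F$, cf. \cite{kirchberg}.
\begin{itemize}
\item[(F1)] Consider countably many $*$-polynomial equations, with coefficients in $F$, in countably many unknowns and their $\sigma$-translates. Impose a fixed norm bound on each unknown. If every finite subsystem can be solved in $F$ with arbitrarily small error, then the whole system has an exact solution.
\item[(F2)] For every separable invariant $C^*$-subalgebra $D\subseteq F$ and every $n$ there are unital equivariant endomorphisms $\iota_1,\dots,\iota_n$ of $F$ such that the algebras $\iota_l(D)$ commute with one another.
\end{itemize}
Property (F1) is the diagonal sequence argument; note that $x\in A_\infty\cap A'$ vanishes in $F$ exactly when $xh=0$ for a fixed strictly positive $h\in A$. The maps in (F2) are induced by reindexings $(x_n)_n\mapsto(x_{k(n)})_n$ with $k(n)$ growing fast enough. We call them \emph{commuting copies} of any countable subset of $D$.

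For $x,y\in F$ define a function $(x|y):G\to F$ by
$$
(x|y)(g):=x^*\sigma_g(y).
$$
Such functions are multiplied pointwise. For commuting copies and $x_l,y_l\in D$ we have
\begin{equation}\label{product}
\Big(\prod_l\iota_l(x_l)\,\Big|\,\prod_l\iota_l(y_l)\Big)=\prod_l\iota_l\circ(x_l|y_l).
\end{equation}

\subsection{Isometries with orthogonal orbits}
The second half of the next proof is an operator-valued form of the inner product construction used by Chor and Goldreich \cite{cg} to extract random bits from two independent sources.

\begin{lem}\label{equal}
There are isometries $t_i\in F$, $i\in\N$, and a function $\phi:G\to F$ such that $(t_i|t_j)=\delta_{ij}\phi$.
\end{lem}

\begin{proof}
Let $v_1,v_2\in F$ be isometries with $v_1^*v_2=0$. Given $n$ and a finite set $S\subseteq G$, take commuting copies $\iota_\theta$ of $\{v_1,v_2\}$ indexed by the triples $\theta=(i,j,g)$ with $i,j\leq n$, $i\neq j$ and $g\in S$. For such a triple put $v_{\theta,i}:=\sigma_g(v_1)$, $v_{\theta,j}:=v_2$, and $v_{\theta,l}:=1$ for $l\neq i,j$. By \eqref{product}, the isometries $s_l:=\prod_\theta\iota_\theta(v_{\theta,l})$, $l\leq n$, satisfy $(s_i|s_j)(g)=0$ for $i\neq j$ and $g\in S$. By (F1), there is an infinite sequence of isometries $s_i$ with $(s_i|s_j)=0$ for $i\neq j$.

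Let $p$ be a prime, $\zeta:=e^{2\pi\sqrt{-1}/p}$ and $N:=p^3$. Label $N$ of the isometries $s_i$ by the vectors $i\in\mathbb F_p^3$, and take two commuting copies $\iota_1,\iota_2$ of them. Put $\phi_i:=\iota_1\circ(s_i|s_i)$, $\phi_j':=\iota_2\circ(s_j|s_j)$ and
$$
t_c:=\frac{\sqrt p}{N}\sum_{i\cdot j=c}\iota_1(s_i)\iota_2(s_j),\qquad c\in\mathbb F_p.
$$
Then $(t_c|t_{c'})=0$ for $c\neq c'$, and
$$
(t_c|t_c)=\frac p{N^2}\sum_{i\cdot j=c}\phi_i\phi_j'
=\sum_{l\in\mathbb F_p}\frac{\zeta^{-lc}}{N^2}\sum_{i,j}\zeta^{l(i\cdot j)}\phi_i\phi_j'.
$$
The term with $l=0$ does not depend on $c$ and equals $1$ at $e$. For $l\neq0$, the matrix $[\zeta^{l(i\cdot j)}]_{i,j}$ is $\sqrt N$ times a unitary. The row $(\phi_i(g))_i$ and the column $(\phi_j'(g))_j$ have norm at most $\sqrt N$. So each term with $l\neq0$ has norm at most $N^{-1/2}$ at every $g$, and their sum has norm at most $p^{-1/2}$. Since $p$ can be arbitrarily large, (F1) gives the assertion.
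\end{proof}

We next make the function $\phi$ commutative. The mechanism is that averages over many commuting copies almost commute, as in St{\o}rmer's de Finetti theorem \cite{stormer}.

\begin{lem}\label{commutative}
There are a unital commutative invariant $C^*$-subalgebra $C\subseteq F$, a function $\psi:G\to C$, and isometries $w_{k,j}\in F$, $k\geq1$, $j\in\N$, such that
$$
(w_{k,j}|w_{k',j'})=\delta_{kk'}\delta_{jj'}\psi^k.
$$
\end{lem}

\begin{proof}
Take $t_i$ and $\phi$ from Lemma \ref{equal}. We first find $z_1,z_2\in F^\sigma$ with
\begin{equation}\label{room}
z_1^*z_1+z_2^*z_2=1,\qquad z_1^*t_{2i}=z_2^*t_{2i}=0,\quad i\in\N.
\end{equation}
Let $R_0$ and $R_1$ be the closed right ideals of $F$ generated by the orbits of all $t_{2i}$ and of all $t_{2i+1}$, respectively. Then $R_1^*R_0=\{0\}$. The two generating families have the same Gram matrix. So $\sigma_g(t_{2i})x\mapsto\sigma_g(t_{2i+1})x$ extends to an equivariant linear map $V:R_0\to R_1$ with $V(\xi)^*V(\eta)=\xi^*\eta$. Averaging an approximate unit of $R_0\cap R_0^*$ over F{\o}lner sets, we obtain positive contractions $h\in R_0$ which are almost invariant under any given finite subset of $G$ and satisfy $ht_{2i}\approx t_{2i}$ for any given finitely many $i$. For $z:=V(h)$ we have
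$$
z^*t_{2i}=0,\qquad z^*z=h^2,\qquad\|\sigma_g(z)-z\|=\|\sigma_g(h)-h\|.
$$
By (F1) there is a contraction $z_1\in F^\sigma$ with $z_1^*t_{2i}=0$ and $z_1^*z_1t_{2i}=t_{2i}$ for all $i$. Then \eqref{room} holds with $z_2:=(1-z_1^*z_1)^{1/2}$.

Take commuting copies $\iota_1,\dots,\iota_n$ of $\{z_1,z_2,t_0,t_1,\dots\}$ and put $\phi_l:=\iota_l\circ\phi$. Consider the triples $(S,\nu,j)$, where $\emptyset\neq S\subseteq\{1,\dots,n\}$, $\nu\in\{1,2\}^{m-1}$ with $m:=\min S$, and $j\in\N$. Assign to them distinct even numbers $i(S,\nu,j)$, and define
$$
x_{S,\nu,j}:=\prod_{l<m}\iota_l(z_{\nu_l})\cdot\iota_m(t_{i(S,\nu,j)})\cdot\prod_{l\in S,\,l>m}\iota_l(t_0).
$$
For distinct triples we have $(x_{S,\nu,j}|x_{S',\nu',j'})=0$. Indeed, the factor of \eqref{product} in position $\min(S\cup S')$ vanishes: by Lemma \ref{equal} if $\min S=\min S'$, and by \eqref{room} otherwise. Moreover, \eqref{room} gives $\sum_\nu(x_{S,\nu,j}|x_{S,\nu,j})=\prod_{l\in S}\phi_l$. Hence, for $k\leq n$, the elements $w_{k,j}:=\binom nk^{-1/2}\sum_{|S|=k}\sum_\nu x_{S,\nu,j}$ are isometries and
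$$
(w_{k,j}|w_{k',j'})=\delta_{kk'}\delta_{jj'}\binom nk^{-1}\sum_{|S|=k}\,\prod_{l\in S}\phi_l.
$$

Put $\psi:=\frac1n\sum_l\phi_l$. The proportion of $k$-tuples in $\{1,\dots,n\}$ with a repeated entry is at most $k^2/(2n)$. So the average over $S$ above differs from $\psi^k$ by at most $k^2/n$. Also, any two of the elements $\sigma_h(\psi(g))$ and their adjoints commute up to $2/n$. Since $n$ is arbitrary, (F1), with unknowns $w_{k,j}$ and $\psi(g)$, finishes the proof.
\end{proof}

\subsection{The absorption theorem}

\begin{thm}\label{absorption}
Every action $\sigma$ of a countable amenable group $G$ on a separable $\OO_\infty$-stable $C^*$-algebra $A$ is cocycle conjugate to $\sigma\otimes\id_{\OO_\infty}$. In particular, $A\rtimes_\sigma G$ is $\OO_\infty$-stable.
\end{thm}

\begin{proof}
Take $C=C(Y)$, $\psi$ and $w_{k,j}$ from Lemma \ref{commutative}. Put
$$
K(h,h'):=\sigma_h(w_{1,0})^*\sigma_{h'}(w_{1,0})=\sigma_h(\psi(h^{-1}h'))\in C(Y),\qquad h,h'\in G.
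$$
At each $y\in Y$, this kernel is the Gram matrix of a family of unit vectors. Hence the condition $K(h,h')(y)=1$ defines an equivalence relation $\sim_y$ on $G$. As $N\to\infty$, the kernels $K_N:=\frac1N\sum_{k=1}^NK^k$ (pointwise powers) converge at $y$ to the indicator function of $\sim_y$. The isometries $r_{N,j}:=N^{-1/2}\sum_{k=1}^Nw_{k,j}$ satisfy $\sigma_h(r_{N,j})^*\sigma_{h'}(r_{N,j})=K_N(h,h')$.

For a finite non-empty set $T\subseteq G$ define
$$
f_{T,N}(h):=\Big(|T|\max\Big\{1,\Big|\sum_{h'\in T}K_N(h,h')\Big|\Big\}\Big)^{-1/2},\qquad
x_{T,N,j}:=\sum_{h\in T}\sigma_h(r_{N,j})f_{T,N}(h).
$$
Here $f_{T,N}(h)\in C(Y)$. We have $(x_{T,N,j}|x_{T',N',j'})=0$ for $j\neq j'$, and $\sigma_g(x_{T,N,j})=x_{gT,N,j}$. Thus $\theta_{T,N}:=(x_{T,N,j}|x_{T,N,j})$ does not depend on $j$, and
$$
\theta_{T,N}(g)=\sum_{h\in T,\,h'\in gT}f_{T,N}(h)K_N(h,h')f_{gT,N}(h')\in C(Y).
$$
These functions are bounded by $|T|$. With $Z$ running over the classes of $\sim_y$, we get
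$$
\lim_{N\to\infty}\theta_{T,N}(g)(y)=\frac1{|T|}\sum_Z\sqrt{|Z\cap T|\,|Z\cap gT|}\ \in\ \Big[\frac{|T\cap gT|}{|T|},\,1\Big].
$$
By dominated convergence, for every $\mu\in C(Y)^*$,
$$
\limsup_{N\to\infty}|\mu(\theta_{T,N}(g)-1)|\leq\|\mu\|\,\frac{|T\setminus gT|}{|T|}.
$$

Let $S\ni e$ be a finite subset of $G$ and let $\ep\in(0,1)$. Taking F{\o}lner sets for $T$, we see that no functional on $C(Y)^S$ strictly separates the constant $1$ from the functions $\theta_{T,N}|_S$. By the Hahn-Banach theorem, there is a convex combination $\theta=\sum_m\lambda_m\theta_{T_m,N_m}$ with $\|\theta(g)-1\|<\ep$ for $g\in S$. Put
$$
v_i:=\sum_m\lambda_m^{1/2}x_{T_m,N_m,2m+i},\qquad i=0,1.
$$
Then $(v_i|v_j)=\delta_{ij}\theta$. Hence $v_0^*v_1=0$, $\|v_i^*v_i-1\|<\ep$, and $\|\sigma_g(v_i)-v_i\|^2<4\ep$ for $g\in S$. By (F1), $F^\sigma$ contains two isometries with orthogonal ranges.
\end{proof}

\begin{cor}\label{graded absorption}
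Let $G$ be countable and amenable, and let $B$ be separable and $G$-graded. If $B_e$ is $\OO_\infty$-stable, then so is $B$.
\end{cor}

\begin{proof}
Let $D\subseteq B\otimes\K(\ell^2(G))$ be the closed span of the spaces $B_{gh^{-1}}\otimes e_{g,h}$. The group $G$ acts on $D$ by right translation of the indices, and $D\rtimes G\cong B\otimes\K(\ell^2(G))$ by Takai-Katayama duality \cite{katayama}, \cite{quigg}. The ideal of $D$ generated by the corner $B_e\otimes e_{g,g}$ is stably isomorphic to $B_e$, and these ideals have dense sum. By Proposition \ref{permanence}, their finite sums and $D$ itself are $\OO_\infty$-stable. Now apply Theorem \ref{absorption} to $D$.
\end{proof}

\section{Crossed products by endomorphisms}\label{crossed}

We now fix an endomorphism $\alpha$ of a $C^*$-algebra $A$, not necessarily injective or extendible, and an ideal $J\subseteq(\ker\alpha)^\bot$. The algebra $B:=C^*(A,\alpha;J)$ is generated by $A\cup uA$, where $u$ is universal for the relations $uau^*=\alpha(a)$, $a\in A$, and $u^*ua=a$, $a\in J$; see \cite[Definition 2.7]{kwa}. The gauge action makes $B$ into a $\Z$-graded algebra, whose unit fiber $B_0$ is called the \emph{core}. We need the following facts, in which products of spaces stand for closed linear spans.
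\begin{itemize}
\item[(R1)] $B_0$ is a direct limit of finite direct sums of quotients of hereditary subalgebras of $A$. With $\beta(b):=ubu^*$ we have $B=C^*(B_0,\beta;(\ker\beta)^\bot)$ \cite[Theorem 2.29]{kwa}.
\item[(R2)] For $n\geq1$ we have $B_0=\ker\beta^n\oplus(\ker\beta^n)^\bot$, and multiplication by $u^{*n}u^n$ is the projection onto the second summand. The algebra $\beta^n(B_0)$ is hereditary in $B_0$, and $B_n=B_0\beta^n(B_0)u^n$ \cite[Lemma 2.13, Proposition 2.14]{kwa}.
\end{itemize}

\subsection{Permanence}

\begin{thm}\label{main}
Let $\alpha$ be an endomorphism of a $C^*$-algebra $A$ and let $J$ be an ideal in $(\ker\alpha)^\bot$.
\begin{itemize}
\item[(i)] If $A$ is strongly purely infinite, then $C^*(A,\alpha;J)$ is purely infinite.
\item[(ii)] $(\dagger)$ If $A$ is purely infinite, then $C^*(A,\alpha;J)$ is strongly purely infinite.
\item[(iii)] If $A$ is separable and $\OO_\infty$-stable, then $C^*(A,\alpha;J)$ is $\OO_\infty$-stable. This applies to every separable nuclear strongly purely infinite $A$.
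\end{itemize}
\end{thm}

\begin{proof}
(i). By (R1) and Proposition \ref{permanence}, $B_0$ and $L_0=M_2(B_0)$ are strongly purely infinite. Let $n\geq1$. Since $B_n\ker\beta^n=\{0\}$, (R2) gives
$$
L_n\cong\ker\beta^n\oplus\begin{pmatrix}B_0&B_n\\B_{-n}&(\ker\beta^n)^\bot\end{pmatrix}
\cong\ker\beta^n\oplus\begin{pmatrix}B_0&B_0\beta^n(B_0)\\\beta^n(B_0)B_0&\beta^n(B_0)\end{pmatrix}.
$$
The second isomorphism is conjugation of the matrix summand by $1\oplus u^n$. The last matrix algebra is hereditary in $M_2(B_0)$. Hence $L_n\cong L_{-n}$ is strongly purely infinite. Now apply Lemma \ref{linking} and Theorem \ref{graded criterion}(i).

(ii). Combine (i) with Theorem \ref{openai}, applied to $A$ and to $B$.

(iii). By (R1) and Proposition \ref{permanence}, $B_0$ is $\OO_\infty$-stable. So Corollary \ref{graded absorption} applies.
\end{proof}

\subsection{Characterizations}
In the next statement $A$ need not be purely infinite.

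\begin{thm}\label{criteria}
Let $B=C^*(A,\alpha;J)$ and let $B_0$ be its core.
\begin{itemize}
\item[(i)] Suppose that $B_0$ has the ideal property or that $B$ has finitely many gauge-invariant ideals. Then $B$ is purely infinite if and only if every element of $B_0^+$ is properly infinite in $B$.
\item[(ii)] $(\dagger)$ In general, $B$ is purely infinite if and only if $B_0$ has the diagonalization property in $B$.
\end{itemize}
\end{thm}

\begin{proof}
Both conditions are sufficient by Theorem \ref{graded criterion}. Necessity is clear in (i), and in (ii) it follows from Theorem \ref{openai}.
\end{proof}

Under freeness, \cite[Theorem 4.12]{kwa} also gives permanence of the ideal property. This conclusion does need a hypothesis, and the exact one is easy to identify.

\begin{cor}\label{ideal property}
Let $A$ be purely infinite with the ideal property. Then $C^*(A,\alpha;J)$ is purely infinite. It has the ideal property if and only if all its ideals are gauge-invariant.
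\end{cor}

\begin{proof}
The proof of \cite[Theorem 4.12]{kwa} deduces from (R1) alone that $B_0$ is purely infinite and has the ideal property. Thus $B$ is purely infinite by Theorem \ref{criteria}(i), and its gauge-invariant ideals are generated by projections. Conversely, a projection $p$ is homotopic to each $\gamma_z(p)$, $z\in\T$. So every ideal generated by projections is gauge-invariant.
\end{proof}

\begin{ex}\label{example}
Let $X$ be a cube of finite or countably infinite dimension, let $D$ be a Kirchberg algebra and put $A:=C(X,D)$. For a continuous map $\varphi:X\to X$ and a pointwise continuous family of endomorphisms $\alpha_x$ of $D$, let $\alpha(a)(x):=\alpha_x(a(\varphi(x)))$. By Theorem \ref{main}(iii), every $C^*(A,\alpha;J)$ is $\OO_\infty$-stable. None of these systems is covered by \cite[Theorem 4.12]{kwa}, since $\varphi$ has a fixed point $x_0$. If $\alpha_{x_0}=\id$, then evaluation at $x_0$ induces a gauge-equivariant surjection onto $D\otimes C(\T)$. The crossed product then has ideals that are not gauge-invariant, so the criteria based on residual aperiodicity do not apply either.
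\end{ex}

\begin{rem}
Theorem \ref{main} places no restriction on $\alpha$ or $J$, and it has no converse: $\OO_n$ is a crossed product of a UHF-algebra by an endomorphism. Two related questions are not settled here. We do not know whether Theorem \ref{criteria}(i) holds without its assumption on ideals. Nor do we know whether Corollary \ref{elementary} holds for all amenable groups. For countable $G$ and separable $B$ with nuclear unit fiber it does, by Theorem \ref{openai} and Corollary \ref{graded absorption}.
\end{rem}

\appendix
\section{Relative Cuntz-Pimsner algebras}\label{appendix}

Let $X$ be a $C^*$-correspondence over $A$ and let $J$ be an ideal of $A$ acting on $X$ by compact operators. The relative Cuntz-Pimsner algebras $\OO(J,X)$ include the crossed products of section \ref{crossed}, see \cite[Appendix A]{kwa}.

\begin{cor}\label{pimsner}
With this notation:
\begin{itemize}
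\item[(i)] $(\dagger)$ If $A$ is purely infinite, then $\OO(J,X)$ is strongly purely infinite.
\item[(ii)] If $A$ and $X$ are separable and $A$ is $\OO_\infty$-stable, then $\OO(J,X)$ is $\OO_\infty$-stable.
\end{itemize}
\end{cor}

\begin{proof}
Let $D_k$ be the canonical image of $\K(X^{\otimes k})$ in $\OO(J,X)$, and put $D_{[k,n]}:=D_k+\dots+D_n$. These are $C^*$-algebras, $D_{[k+1,n]}$ is an ideal in $D_{[k,n]}$, and $\bigcup_nD_{[0,n]}$ is dense in the fixed point algebra of the gauge action \cite[Section 5]{katsura}. Thus this algebra is a direct limit of iterated extensions of quotients of the algebras $\K(X^{\otimes k})$. The latter inherit the assumed property of $A$ by Kasparov's stabilization theorem, as in the proof of Corollary \ref{elementary}. By Proposition \ref{permanence}, so does the fixed point algebra. It remains to apply Corollary \ref{elementary} or Corollary \ref{graded absorption} with $G=\Z$.
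\end{proof}

\end{document}
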